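\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{introtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Sk{\mathfrak{S}}
\def\frakM{\mathfrak{M}}
\def\ft{\mathfrak{t}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\ueps{\underline{\varepsilon}}
\def\upi{\underline{\pi}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\Frac{\mathrm{Frac}\,}
\def\tr{\mathrm{tr}}
\def\ur{\mathrm{ur}}
\def\cris{\mathrm{cris}}
\def\st{\mathrm{st}}
\def\dR{\mathrm{dR}}

\title{Galois representations of finite height and semi-stable periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

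\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous donnons une preuve courte de la semi-stabilité potentielle des
représentations de $E(u)$-hauteur finie, énoncée par Caruso et établie par
Gao. Les périodes semi-stables sont écrites explicitement à partir de
l'équation de Frobenius.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We give a short proof that Galois representations of finite $E(u)$-height are
potentially semi-stable, a theorem stated by Caruso and established by Gao. The
semi-stable periods are written down explicitly from the Frobenius equation. We
use no overconvergence theorem, no computation of locally analytic vectors, and
no classification of semi-stable representations. The proof covers every prime
$p$ and every perfect residue field, gives the optimal field of semi-stability,
and allows the powers of $E(u)$ to be replaced by any series prime to $pu$.
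\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip
\noindent\hrulefill
\bigskip

Let $p$ be any prime, and let $K$ be a complete discretely valued field of
characteristic $0$ with perfect residue field $k$ of characteristic $p$. Choose
a uniformizer $\pi$, a compatible system $(\pi_n)$ of $p^n$-th roots of $\pi$ in
an algebraic closure $\bar K$, and a compatible system $(\zeta_{p^n})$ of
primitive $p^n$-th roots of unity. Put $K_n=K(\pi_n)$ and
$K_\infty=\bigcup K_n$, and write $G_K$, $G_n$, $G_\infty$ for the absolute
Galois groups of $K$, $K_n$, $K_\infty$. Let $W=W(k)$, let $E(u)$ be the minimal
polynomial of $\pi$ over $W[1/p]$, and give $\Sk=W[[u]]$ the Frobenius
$\varphi$ with $\varphi(u)=u^p$.

Fontaine \cite{fontaine} describes the $\Z_p$-representations of $G_\infty$,
contravariantly, by étale $\varphi$-modules over the $p$-adic completion of
$\Sk[1/u]$. Let $U\in\Sk\smallsetminus p\Sk$. A $\Q_p$-representation $V$ of
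$G_K$ has \emph{height dividing $U$} if, for some $G_K$-stable lattice
$T\subset V$, the étale $\varphi$-module of $T|_{G_\infty}$ contains a
$\varphi$-stable free\footnote{Freeness costs nothing: a finitely generated
lattice may be replaced by its bidual.} $\Sk$-lattice $\frakM$ such that $U$
kills the cokernel of $\Sk\otimes_{\varphi,\Sk}\frakM\to\frakM$. It has
\emph{finite $E(u)$-height} if $U$ can be taken to be a power of $E(u)$. Kisin
\cite{kisin} showed that semi-stable representations with non-negative
Hodge--Tate weights have finite $E(u)$-height (the cyclotomic character has
weight $1$). Liu \cite[Question 4.3.1(2)]{liu10} asked whether, conversely,
finite $E(u)$-height implies potential semi-stability. Caruso's article on
$(\varphi,\tau)$-modules culminates in a positive answer
\cite[Théorème 3]{caruso}, and this is the result that we prove again here.

\begin{introtheo}\label{theo:main}
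Let $m$ be the largest integer such that $\zeta_{p^m}$ lies in the maximal
unramified extension $K^\ur$ of $K$. Let $V$ be a representation of $G_K$ of
finite $E(u)$-height or, more generally, of height dividing some $U\in\Sk$ which
is a multiple neither of $p$ nor of $u$. Then $V|_{G_m}$ is semi-stable, with
non-negative Hodge--Tate weights.
\end{introtheo}

\noindent
{\it Remark.} In \cite{caruso}, $p$ is odd, $k$ is finite, and the statement has
in place of $m$ the largest integer $m_0$ such that $\zeta_{p^{m_0}}\in K$. When
$m_0=m$, that statement is contained in Theorem \ref{theo:main}. When $m_0<m$ it
is false, because $m$ is optimal for every $K$ (Proposition \ref{prop:optimal}).
The need for this correction is known; see \cite{ozeki,gao}.

\medskip

The same periods give the following complement.

\begin{introtheo}\label{theo:ext}
If $V$ has finite $E(u)$-height, then $V|_{G_m}$ extends to a semi-stable
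representation of $G_K$.
\end{introtheo}

Caruso's argument goes through ramification bounds and truncated logarithms. It
has a gap, found by Ozeki \cite[Appendix A]{gao}. For finite $E(u)$-height, both
theorems were then proved by Gao \cite[Theorem 1.1.16]{gao}, and Poyeton
\cite{poyeton} gave a variant of his proof. These are the only complete proofs
that we know. They start from the overconvergence of $(\varphi,\tau)$-modules
and the determination of locally analytic vectors in period rings \cite{gp},
which rely in turn on the theorem of Cherbonnier and Colmez \cite{cc}. Gao
obtains in this way a connection over the Robba ring, extends it to the open
unit disc, and applies Kisin's classification by $(\varphi,N_\nabla)$-modules.
That last step rests on Kedlaya's slope theory and on the theorem of Colmez and
Fontaine.

We use none of these results, and nothing from \cite{caruso}. Our inputs are
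Fontaine's equivalence and the basic properties of period rings listed in
\S\ref{subsec:rings}. The hypothesis provides a period matrix $Y$ with
$\varphi(Y)=AY$, where $A$ has entries in $\Sk$, and we exploit this equation
three times. It forces the Galois orbit of $Y$ to be analytic
(\S\ref{subsec:analytic}). It forces the normalized derivative of this orbit to
be a Laurent series in $u$ (\S\ref{subsec:laurent}). Finally, after Dwork's
change of basis $Q$, it forces the logarithmic derivative to be $tN$ for a
constant matrix $N$ (\S\ref{subsec:N}). The semi-stable periods of $V$ are then
the entries of
$$\exp(-N\log u)\cdot Q\cdot Y.$$

Several ideas are borrowed. Obtaining a connection by differentiating the Galois
action and dividing by an element $\ft$ is the plan of
\cite{caruso,gao,poyeton}, which goes back to Liu \cite[\S5.1]{liu08}. Frobenius
is already used to remove fractional powers of $u$ in \cite[\S3.2.3]{caruso}.
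The shape of the periods is familiar from the work of Breuil and Liu on
representations known to be semi-stable, and the descent to $K_m$ is due to Liu
\cite[Theorem 4.2.2]{liu10} and Ozeki \cite{ozeki}. As far as we know, what is
new is the direct proof of the three steps above, namely Propositions
\ref{prop:analytic}, \ref{prop:laurent} and \ref{prop:N}.

\numberwithin{equation}{section}

\section{The Kummer tower and its period rings}

In this section we fix notation and prove four elementary lemmas of a standard
kind. The representation $V$ does not appear yet.

\subsection{The extension $K_\infty$}\label{subsec:kummer}

Let $\chi$ be the cyclotomic character and $I_K\subset G_K$ the inertia group.
Define $c:G_K\to\Z_p$ by $g(\pi_n)=\zeta_{p^n}^{c(g)}\pi_n$. Then
$c(gh)=c(g)+\chi(g)c(h)$, the fibres of $c$ are the cosets $gG_\infty$, and
$G_n=c^{-1}(p^n\Z_p)$.

\begin{lemma}\label{lem:gamma}
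We have $c(I_K)=\Z_p$, and there is $\gamma_0\in I_K\cap G_\infty$ with
$v_p(\chi(\gamma_0)-1)=m$.
\end{lemma}

\begin{proof}
The polynomials $X^{p^n}-\pi$ are irreducible over $K^\ur$, which gives the
first assertion by compactness. For the second, we must show that
$\zeta=\zeta_{p^{m+1}}$ is not in $K^\ur K_\infty$. Otherwise
$\zeta\in F(\pi_{n+1})\smallsetminus F$ for some $F=K^\ur K_n$. Then
$F(\zeta)=F(\pi_{n+1})$ has degree $p$ over $F$, so $m\geq1$. By Kummer theory,
$\pi_n$ is a power of $\zeta^p$ times a $p$-th power of $F$. This is impossible
for a uniformizer of $F$.
\end{proof}

The cocycle relation gives $c(g\gamma_0g^{-1})=(1-\chi(\gamma_0))\,c(g)$, and
this takes every value in $p^m\Z_p$. We draw two consequences.
\begin{itemize}
\item[(G1)] A subgroup of $G_K$ containing $G_\infty$ and all the conjugates of
$\gamma_0$ contains $G_m$.
\item[(G2)] Every neighbourhood of $1$ in $G_K$ contains an element $\tau$ with
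$\chi(\tau)=1$ and $c(\tau)\neq0$. Indeed, take a suitable positive power of
$g\gamma_0g^{-1}\gamma_0^{-1}$, where $c(g)=1$.
\end{itemize}

\subsection{Reminders on period rings}\label{subsec:rings}

Let $R=\varprojlim\calO_{\bar K}/p$ and $L=\Frac R$. The systems $(\pi_n)$ and
$(\zeta_{p^n})$ define elements $\upi$ and $\ueps$ of $R$. Normalize the
valuation $v$ of $L$ by $v(\upi)=1$. We embed $\Sk$ in $W(R)$ by $u=[\upi]$, so
that $g(u)=u[\ueps]^{c(g)}$. The action of $G_K$ on $W(R)$ is continuous for the
$(p,u)$-adic topology.

The ring $B^b=W(R)[1/p,1/u]$ consists of the sums
$x=\sum_{n\gg-\infty}p^n[x_n]$ with $(x_n)$ bounded in $L$. For $0<s<1$, put
$$|x|_s=\max_n\,p^{-n}s^{v(x_n)}.$$
Thus $|u|_s=s$, $|\varphi(x)|_s=|x|_{s^p}$ and $|g(x)|_s=|x|_s$ for $g\in G_K$.
We shall use the following classical facts.
\begin{itemize}
\item[(P1)] The field $L$ is algebraically closed. If $F\subset L$ is the
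completed perfection of $k((\upi))$, its algebraic closure $\bar F$ is dense in
$L$, and $G_\infty=\Gal(\bar F/F)$ \cite{wintenberger}.
\item[(P2)] Each $|\cdot|_s$ is a multiplicative ultrametric norm, and
$\log|x|_s$ is a convex function of $\log s$. The completion $B^+$ of
$W(R)[1/p]$ for this family of norms is the subring
$\bigcap_n\varphi^n(B_\cris^+)$ of $B_\cris^+$. It contains $t=\log[\ueps]$ and
maps continuously to each $B_\dR^+/t^n$ \cite[Chapitre 1]{ff}.
\item[(P3)] The element $t$ is a uniformizer of $B_\dR^+$ and a unit of
$B_\cris$, the element $E(u)$ is not a unit of $B_\dR^+$, and
$B_\cris^{\varphi=1}\cap B_\dR^+=\Q_p$. A non-zero element of $B_\cris$ which
spans a $\Q_p$-line stable under an open subgroup of $G_K$ is invertible. In
$B_\st=B_\cris[\log u]$ we have $g(\log u)=\log u+c(g)t$. If $K'/K$ is finite
with residue field $k'$, then $(\Frac B_\st)^{G_{K'}}=W(k')[1/p]$
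\cite{periodes}.
\end{itemize}

For a compact interval $I\subset(0,1)$, let $B_I$ be the completion of $B^b$ for
$\|x\|_I=\max_{s\in I}|x|_s$. The norm of a matrix is the largest norm of its
entries. The map $W(R)\to B_I$ is continuous for the $(p,u)$-adic topology. The
map $B^+\to B_I$ is injective, since by convexity an element of $B^+$ with
$|x|_s=0$ for one $s$ has $|x|_s=0$ for all $s$.

If $x\in W(R)$ has reduction $x_0\neq0$ modulo $p$, then
$|x/[x_0]-1|_s\leq p^{-1}s^{-v(x_0)}$. Hence, for all $I$ contained in a small
enough neighbourhood of $1$,
\begin{equation}\label{eq:unit}
x\in B_I^\times\quad\text{and}\quad|x|_s=s^{v(x_0)}\ \text{ for }s\in I.
\end{equation}

Finally, let $\calO\subset B^+$ be the ring of power series in $u$ over $W[1/p]$
which converge on the open unit disc. We put $\partial=u\frac d{du}$, so that
$\partial\varphi=p\varphi\partial$.

\subsection{The operator $\varphi-1$}

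\begin{lemma}\label{lem:integral}
Let $A\in M_d(W(R))$ and $y\in W(L)^d$. If $\varphi(y)-Ay\in W(R)^d$, then
$y\in W(R)^d$.
\end{lemma}

\begin{proof}
The least valuation $\mu$ of the entries of $y\bmod p$ satisfies
$p\mu\geq\min(\mu,0)$, so $\mu\geq0$. Thus $y=y_0+py'$ with $y_0\in W(R)^d$. As
$W(R)\cap pW(L)=pW(R)$, the vector $y'$ satisfies the same hypothesis, and we
iterate.
\end{proof}

The next lemma says that an element almost fixed by $\varphi$ is almost
constant.

\begin{lemma}\label{lem:dist}
Let $0<r\leq s<1$, $I=[r^p,s]$ and $J=[r,s]$. For every $y\in B_I$, there is
$b\in\Q_p$ such that
$$\|y-b\|_I\leq\|\varphi(y)-y\|_J\quad\text{and}\quad|b|\leq\|y\|_I.$$
\end{lemma}

\begin{proof}
Both $\varphi$ and the identity induce maps $B_I\to B_J$ of norm $\leq1$. Take
for $b$ a point of $\Q_p$ nearest to $y$. Then $\|y-b\|_I\leq\|y\|_I$, whence
the second inequality. Both sides of the first inequality are continuous in $y$,
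so we may assume $y\in B^b$.

We claim that for $x\in L$, the equation $\varphi(z)-z=[x]$ has a solution
$z\in[w]W(R)$, where $w=x$ if $v(x)>0$ and $w=x^{1/p}$ if $v(x)\leq0$. In the
first case, take $z=-\sum_{j\geq0}[x^{p^j}]$. In the second, take any solution
$z\in W(L)$; there is one because $L$ is algebraically closed. Then $z'=z/[w]$
satisfies $\varphi(z')-[w^{1-p}]z'=1$, and lies in $W(R)$ by Lemma
\ref{lem:integral}. In both cases $\|z\|_I\leq\|[w]\|_I=\|[x]\|_J$.

Write $\varphi(y)-y=\sum p^n[x_n]$, and let $z_n$ be the solution attached to
$x_n$. Then $z=\sum p^nz_n$ lies in $B^b$ and
$\|z\|_I\leq\|\varphi(y)-y\|_J$. Since $y-z\in W(L)[1/p]^{\varphi=1}=\Q_p$, the
lemma follows.
\end{proof}

\subsection{The invariants under $G_\infty$}

Rings of invariants of this kind are studied in \cite[\S2]{gp}. We recall the
description that we need; the proof is Tate's trace argument.

\begin{lemma}\label{lem:series}
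The elements of $B_I^{G_\infty}$ are the sums $x=\sum_{i\in\Z[1/p]}a_iu^i$ with
$a_i\in W[1/p]$ and $\|a_iu^i\|_I\to0$ outside finite sets. Moreover
$|x|_s=\max_i|a_i|s^i$ for $s\in I$.
\end{lemma}

\begin{proof}
The non-zero terms of a finite sum have distinct norms for all but finitely many
$s$. So the formula for $|x|_s$ holds for those $s$, and for all $s$ by
continuity. Consequently the sums in the statement form a closed subring $B'$ of
$B_I^{G_\infty}$, on which the formula holds. It contains $W(\calO_F)$, in which
$W[u^{1/p^\infty}]$ is $(p,u)$-adically dense.

Let $x\in B_I^{G_\infty}$ and $\delta>0$. By (P1), there are a finite Galois
extension $F'/F$ and $y\in W(\calO_{F'})[1/p,1/u]$ with $\|x-y\|_I\leq\delta$.
Write $\tr$ for the sum of the conjugates under $\Gal(F'/F)$, and choose
$\alpha\in F'$ with $\tr\,\alpha=1$. Replacing $\alpha$ by $\alpha^{1/p^j}$ with
$j$ large, we may assume $\|[\alpha]\|_I<p$. Since $v(\alpha)\leq0$, the element
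$\beta=\tr\,[\alpha]\in B'$ lies in $1+p[\alpha]W(R)$. Hence $\|\beta-1\|_I<1$,
and $\beta$ has an inverse of norm $1$ in $B'$. Now
$y'=\beta^{-1}\tr([\alpha]y)$ lies in $B'$, and
$$y'-x=\beta^{-1}\sum_g g\big([\alpha](y-x)\big),$$
where $g$ runs over lifts to $G_\infty$ of the elements of $\Gal(F'/F)$. Thus
$\|y'-x\|_I\leq p\delta$. As $B'$ is closed, $x\in B'$.
\end{proof}

\section{The period matrix and its derivative}

From now on, $V$ is a representation of dimension $d\geq1$ satisfying the
hypothesis of Theorem \ref{theo:main}. The goal of this section is to
differentiate the action of $G_K$ on its period matrix, and to express the
result by Laurent series in $u$.

\subsection{Translation into matrices}

Let $T$ and $\frakM$ be as in the introduction. By \cite[A.1.2]{fontaine}, we
have $T=\mathrm{Hom}_{\Sk,\varphi}(\frakM,W(L))$ as a representation of
$G_\infty$, and the pairing of $\frakM$ with $T$ becomes perfect over $W(L)$.
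Choose bases of $\frakM$ and $T$. We get the matrix $Y\in\GL_d(W(L))$ of the
pairing, the matrix $A\in M_d(\Sk)$ of Frobenius, and the homomorphism
$\rho:G_K\to\GL_d(\Z_p)$ giving the action on $T$. They satisfy
\begin{equation}\label{eq:Y}
\varphi(Y)=AY,\qquad g(Y)=Y\rho(g)\quad(g\in G_\infty).
\end{equation}
By Lemma \ref{lem:integral}, $Y$ has entries in $W(R)$. As $\det A$ divides
$U^d$, it is a multiple neither of $p$ nor of $u$. In particular, the constant
term $A_0$ of $A$ lies in $\GL_d(W[1/p])$. The following lemma is Dwork's trick,
in the form used in \cite{kisin}.

\begin{lemma}\label{lem:dwork}
There is $Q\in M_d(\calO)$ with $Q(0)=1$ and $\varphi(Q)A=A_0Q$.
\end{lemma}

\begin{proof}
Put $Q_0=1$ and $Q_{n+1}=A_0^{-1}\varphi(Q_n)A$. If $p^hA_0^{-1}$ is integral,
then by induction $Q_{n+1}-Q_n\in p^{-h(n+1)}u^{p^n}M_d(\Sk)$. So $(Q_n)$
converges in $M_d(\calO)$, and its limit is the required matrix.
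\end{proof}

Put $E_1=pE(u)/E(0)\in\Sk$. For the $1\times1$ matrix $E_1$, the same
construction gives Kisin's series $\lambda\in\calO$. Choose
$\ft_0\in W(L)^\times$ with $\varphi(\ft_0)=E_1\ft_0$, which is possible because
$L$ is algebraically closed. It lies in $W(R)$ by Lemma \ref{lem:integral}. The
product $\lambda\ft_0$ is a multiple of $E(u)$ in $B^+$, and
$\varphi(\lambda\ft_0)=p\lambda\ft_0$. So $\lambda\ft_0/t\in\Q_p^\times$ by
(P3). Rescaling $\ft_0$, we obtain as in \cite[Example 5.3.3]{liu07} an element
$\ft\in\Q_p^\times\ft_0$ with
\begin{equation}\label{eq:t}
t=\lambda\ft,\qquad E_1\varphi(\lambda)=p\lambda,\qquad\varphi(\ft)=E_1\ft,
\qquad g(\ft)=\chi(g)\ft\quad(g\in G_\infty).
\end{equation}

Let $\nu$ be the $u$-adic valuation of $\det A\bmod p$. By \eqref{eq:unit}, we
can fix $r\in(0,1)$ such that $Y$, $A$ and $\ft$ are invertible over $B_I$ for
every $I\subset[r^p,1)$, and such that
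\begin{equation}\label{eq:Ainv}
|A^{-1}|_s\leq|\det A|_s^{-1}=s^{-\nu}\qquad(r^p\leq s<1).
\end{equation}
Below, $I=[r^p,s]$ and $J=[r,s]$, where $s\in[r,1)$ is arbitrary.

\subsection{Analyticity of the Galois orbit}\label{subsec:analytic}

Because $\rho$ is defined on the whole of $G_K$, we can let $G_K$ act on
$d\times d$ matrices by
$$g\star y=g(y)\rho(g)^{-1}.$$
This action is isometric and commutes with $\varphi$, and
$g\star(xy)=g(x)\,(g\star y)$. By \eqref{eq:Y}, the subgroup $G_\infty$ fixes
$Y$. For $a\in\Z_p$, we may therefore put
$$Y^{(a)}=g\star Y,\qquad f^{(a)}=g(f)\quad(f\in\calO),$$
where $g$ is any element with $c(g)=a$. The second notation extends entry by
entry to $A$ and $Q$. These are continuous functions of $a$, since $c$ is a
continuous surjection of compact spaces.

We call a function from $\Z_p$ to a Banach space \emph{analytic at $0$} if it is
given by a convergent power series on some $p^\ell\Z_p$. For small $a$ we have
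$[\ueps]^a=\exp(at)$ in $B_I$. Checking on monomials, we get
\begin{equation}\label{eq:taylor}
f^{(a)}=\sum_{n\geq0}\frac{(at)^n}{n!}\,\partial^nf\qquad(f\in\calO).
\end{equation}
So $a\mapsto f^{(a)}$ is analytic at $0$, with derivative $t\,\partial f$.

\begin{prop}\label{prop:analytic}
The function $a\mapsto Y^{(a)}\in M_d(B_I)$ is analytic at $0$.
\end{prop}

\begin{proof}
Write $\|\cdot\|$ for $\|\cdot\|_I$, and note that $\|A\|\leq1$ and
$\|Y\|\leq1$. Put $\kappa=\|Y^{-1}\|\geq1$ and $\eta=p^{-4}/\kappa$. By (G2),
there is $\tau\in G_K$ with $\chi(\tau)=1$ and $c(\tau)\neq0$ such that
$$\tau(Y)-Y,\qquad\rho(\tau)^{-1}-1,\qquad[\ueps]^{c(\tau)}-1$$
all have norm $\leq\eta$. Let $\Theta y=\tau\star y-y$. We first show that
\begin{equation}\label{eq:key}
\|\Theta y\|\leq\kappa\max\big(\eta\|y\|,\ \|\varphi(y)-Ay\|_J\big)
\qquad\text{for all }y\in M_d(B_I).
\end{equation}
The matrix $w=Y^{-1}y$ satisfies $\varphi(w)-w=\varphi(Y)^{-1}(\varphi(y)-Ay)$.
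Applying Lemma \ref{lem:dist} to its entries, we write $w=b+w'$ with
$$b\in M_d(\Q_p),\qquad\|b\|\leq\kappa\|y\|,\qquad
\|w'\|\leq\kappa\|\varphi(y)-Ay\|_J.$$
Now $\Theta(Yb)=\tau(Y)\,b\,\rho(\tau)^{-1}-Yb$ has norm $\leq\eta\|b\|$, and
$\|\Theta(Yw')\|\leq\|w'\|$. This proves \eqref{eq:key}.

Next we show by induction that $\|\Theta^nY\|\leq p^{-2n}$. This is true for
$n=0$; assume it up to $n$. Applying $\Theta^n$ to $\varphi(Y)=AY$ and using the
Leibniz rule for differences, we find
$$\varphi(\Theta^nY)-A\,\Theta^nY=
\sum_{j=1}^n\binom nj\,(\tau-1)^j(A)\cdot\big(\tau^j\star\Theta^{n-j}Y\big).$$
Since $\tau$ fixes $\ueps$, we have
$(\tau-1)^j(u^i)=([\ueps]^{ic(\tau)}-1)^ju^i$, and so
$\|(\tau-1)^j(A)\|\leq\eta^j$. As $\kappa\eta^j\leq p^{-4j}$ for $j\geq1$,
inequality \eqref{eq:key} gives
$$\|\Theta^{n+1}Y\|\leq
\max\Big(p^{-4-2n},\ \max_{1\leq j\leq n}p^{-4j-2(n-j)}\Big)\leq p^{-2(n+1)}.$$

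Finally, for $x\in\N$ we have
$Y^{(c(\tau)x)}=\tau^x\star Y=\sum_{n\geq0}\binom xn\Theta^nY$. The coefficients
of the polynomial $\binom xn$ have absolute value $\leq p^n$. So the last sum is
a power series in $x$ which converges on $\Z_p$, and by continuity it equals
$Y^{(c(\tau)x)}$ for all $x\in\Z_p$.
\end{proof}

\subsection{The derivative is a Laurent series}\label{subsec:laurent}

Let $\dot Y=\lim_{a\to0}(Y^{(a)}-Y)/a$, and define $H\in M_d(B_I)$ by
$$\dot Y=\ft\,HY.$$
For $\gamma\in G_\infty$ we have $c(\gamma g)=\chi(\gamma)c(g)$. Hence
$\gamma\star Y^{(a)}=Y^{(\chi(\gamma)a)}$, and
$\gamma\star\dot Y=\chi(\gamma)\dot Y$. In view of \eqref{eq:t}, this says that
$\gamma(H)=H$. By Lemma \ref{lem:series}, $H$ is a series in the $u^i$,
$i\in\Z[1/p]$. Its definition is compatible with restriction of the interval, so
this series does not depend on $I$, and it converges for every radius in
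$[r^p,1)$.

Differentiating $\varphi(Y^{(a)})=A^{(a)}Y^{(a)}$ in $M_d(B_J)$ gives
$\varphi(\dot Y)=A\dot Y+t(\partial A)Y$. By \eqref{eq:Y} and \eqref{eq:t}, this
reads
\begin{equation}\label{eq:H}
E_1\,\varphi(H)\,A=AH+\lambda\,\partial A.
\end{equation}

\begin{prop}\label{prop:laurent}
Only integral powers of $u$ occur in $H$.
\end{prop}

\begin{proof}
For $n\geq0$, let $H_n$ be the sum of the terms of $H$ whose exponent is not in
$p^{-n}\Z$. Extracting these terms is an $\calO$-linear operation which kills
$\calO$, and it sends $\varphi(H)$ to $\varphi(H_{n+1})$. So \eqref{eq:H} gives
$E_1\varphi(H_{n+1})A=AH_n$. By \eqref{eq:Ainv},
$$|H_n|_s\leq s^{-\nu}\,|H_{n+1}|_{s^p}\qquad(r\leq s<1).$$
Iterating from the radius $s_n=r^{1/p^n}$, we obtain
$$|H_0|_{s_n}\leq r^{-\nu(p^{-1}+\cdots+p^{-n})}\,|H_n|_r\leq r^{-\nu}|H_n|_r.$$
The right-hand side tends to $0$, because $H$ converges at the radius $r$ and
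each exponent lies in $p^{-n}\Z$ for large $n$. If $h_iu^i$ is a term of $H_0$,
then $|h_i|\,s_n^i\leq|H_0|_{s_n}$. Since $s_n\to1$, we conclude that $h_i=0$.
\end{proof}

\section{The semi-stable periods}

We now extract from $H$ a constant nilpotent matrix, integrate the resulting
differential equation, and deduce the theorems of the introduction.

\subsection{The monodromy matrix}\label{subsec:N}

Let $\calR$ be the Robba ring, that is, the ring of Laurent series over $W[1/p]$
which converge on some annulus $r'\leq|u|<1$. It is a domain, and $\varphi$ and
$\partial$ extend to $\Frac\calR$. We have just shown that $H\in M_d(\calR)$. As
$\det Q\neq0$, we can define $N\in M_d(\Frac\calR)$ by
\begin{equation}\label{eq:N}
\lambda\,NQ=\lambda\,\partial Q+QH.
\end{equation}

\begin{prop}\label{prop:N}
We have $p\,\varphi(N)A_0=A_0N$. The matrix $N$ has entries in $W[1/p]$ and is
nilpotent.
\end{prop}

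\begin{proof}
Put $C=H/\lambda$. Dividing \eqref{eq:H} by $\lambda$, and differentiating the
equation of Lemma \ref{lem:dwork}, we get
$$p\,\varphi(C)A=AC+\partial A,\qquad
p\,\varphi(\partial Q)A=A_0\,\partial Q-\varphi(Q)\,\partial A.$$
Multiply the first equality on the left by $\varphi(Q)$ and add the second.
Since $NQ=\partial Q+QC$, the result is $p\,\varphi(NQ)A=A_0NQ$. As
$\varphi(Q)A=A_0Q$, this is the first assertion.

By induction, it follows that each entry of $N$ lies in $\varphi^n(\Frac\calR)$
for every $n$. So it is a quotient of two series in $u^{p^n}$, for every $n$.
Writing this entry as $f_1/f_2$ with $f_1,f_2\in\calR$, we deduce the identity
of Laurent series
$$f_1(\zeta u)f_2(u)=f_1(u)f_2(\zeta u)$$
for every root of unity $\zeta$ of $p$-power order. Choose $z\in\bar K$ in a
common annulus of convergence, with $f_2(z)\neq0$. The series
$f_2(z)f_1-f_1(z)f_2$ vanishes at the infinitely many points $\zeta z$ of the
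circle $|u|=|z|$. By the theory of Newton polygons it is zero, so $f_1/f_2$ is
constant.

Finally, $N$ is conjugate to $p\,\varphi(N)$. So for $1\leq j\leq d$, the
coefficient $c_j\in W[1/p]$ of $X^{d-j}$ in its characteristic polynomial
satisfies $c_j=p^j\varphi(c_j)$. Comparing valuations gives $c_j=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Put $Z=QY\in M_d(B^+)$ and $Z^{(a)}=Q^{(a)}Y^{(a)}$, so that
$g\star Z=Z^{(c(g))}$. Fix an interval $I$ as above. The function
$a\mapsto Z^{(a)}\in M_d(B_I)$ is analytic at $0$. By \eqref{eq:N}, its
derivative there is
$$t(\partial Q)Y+\ft\,QHY=\ft\,(\lambda\,\partial Q+QH)\,Y=tNZ.$$
Differentiating $Z^{(c(g)+\chi(g)a)}=g\star Z^{(a)}$ at $a=0$, and using
$g(t)=\chi(g)t$, we deduce that $\frac d{da}Z^{(a)}=tNZ^{(a)}$ at every point of
$\Z_p$. Thus $\exp(-atN)Z^{(a)}$, in which the exponential is a finite sum, is
analytic at $0$ and has zero derivative everywhere. It is therefore constant on
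some $p^\ell\Z_p$:
$$g\star Z=\exp\big(c(g)tN\big)\,Z\qquad(g\in G_\ell).$$
As $B^+\to B_I$ is injective, this holds in $M_d(B^+)$. Hence the matrix
$$P=\exp(-N\log u)\,Z\ \in\ M_d\big(B_\cris^+[\log u]\big)$$
satisfies $g\star P=P$ for $g\in G_\ell$. Moreover $\det P=\det Q\det Y\neq0$.

It remains to pass from $\ell$ to $m$. Let $K'$ be the Galois closure of
$K_\ell$ over $K$, and let $g\in G_K$. The normal subgroup $G_{K'}$ fixes both
$P$ and $g\star P$ for the action $\star$. So it fixes the entries of
$M=(g\star P)P^{-1}$ for the usual action. By (P3), these entries lie in
$W(k')[1/p]$, and they are therefore fixed by $I_K$. For the element
$\gamma_0\in I_K\cap G_\infty$ of Lemma \ref{lem:gamma}, we obtain
$$\gamma_0\star(g\star P)=\gamma_0(M)\,(\gamma_0\star P)=MP=g\star P.$$
Thus the stabilizer of $P$ contains all the conjugates of $\gamma_0$, and by
(G1) it contains $G_m$. In other words,
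\begin{equation}\label{eq:P}
g(P)=P\rho(g)\qquad(g\in G_m).
\end{equation}
The rows of $P$ are then $d$ linearly independent $G_m$-equivariant maps
$V\to B_\st$, so $V|_{G_m}$ is semi-stable. These maps take their values in
$B_\cris^+[\log u]\subset B_\dR^+$, so the Hodge--Tate weights are non-negative.
\qed

\subsection{Proof of Theorem \ref{theo:ext}}

Assume that $V$ has finite $E(u)$-height. As $E(u)$ is prime in $\Sk$, we have
$\det A=wE_1^h$ with $w\in\Sk^\times$ and $h\geq0$. The element
$y=\ft_0^{-h}\det Y\in W(L)^\times$ satisfies $\varphi(y)=wy$, so $y$ and
$y^{-1}$ lie in $W(R)$ by Lemma \ref{lem:integral}. In $B_\dR^+$, the product
$t=\lambda\ft$ is a uniformizer and $\lambda$ is not a unit, so $\ft$ is a unit.
Therefore $Y\in\GL_d(B_\dR^+)$.

For $g\in G_K$ and $a=c(g)$, put
$$\rho'(g)=P^{-1}g(P)=Z^{-1}\exp(-atN)\,g(Z).$$
By \eqref{eq:P} and (P3), $\det Z=\det P$ is invertible in $B_\cris$. Moreover
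$\varphi(Z)=A_0Z$ and $\varphi(tN)A_0=A_0\,tN$. So $\rho'(g)$ has entries in
$B_\cris^{\varphi=1}$. On the other hand, in $M_d(B_\dR)$,
$$Y\rho'(g)\,g(Y)^{-1}=Q^{-1}\exp(-atN)\,Q^{(a)}.$$
Formula \eqref{eq:taylor} holds in each $B_\dR^+/t^n$ for all $a\in\Z_p$,
because it does for monomials and both sides are continuous in $f$. So the class
of the right-hand side modulo $M_d(B_\dR^+)$ is a polynomial function of $a$. It
vanishes on $p^m\Z_p$, since $\rho'=\rho$ on $G_m$, and hence it vanishes
identically. Thus $\rho'(g)$ has entries in
$B_\cris^{\varphi=1}\cap B_\dR^+=\Q_p$ for every $g\in G_K$.

The relation $g(P)=P\rho'(g)$ now shows that $\rho':G_K\to\GL_d(\Q_p)$ is a
homomorphism. It is continuous because it agrees with $\rho$ on the open
subgroup $G_m$, and the rows of $P$ show that it is semi-stable. \qed

\subsection{The integer $m$ is optimal}

\begin{prop}\label{prop:optimal}
The permutation representation $\Q_p[G_K/G_m]$ has height dividing $1$. Its
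restriction to $G_n$ is not semi-stable if $n<m$.
\end{prop}

\begin{proof}
The set $G_K/G_m$ is that of the conjugates of $\pi_m$, and these all lie in
$K^\ur K_m$. So $G_\infty$ acts on $T=\Z_p[G_K/G_m]$ through $\Gal(\bar k/k)$.
By Hilbert's Theorem 90, $\mathrm{Hom}_{G_\infty}(T,W(\bar k))$ is a free
$W$-module of the same rank as $T$, with bijective Frobenius. Its extension of
scalars to $\Sk$ is the required lattice. On the other hand, a representation
with finite image is semi-stable only if it is unramified, and
$\pi_m\notin K^\ur K_n$ for $n<m$.
\end{proof}

For example, if $p=3$ and $K=\Q_3(\sqrt3)$, then $K(\zeta_3)=K(\sqrt{-1})$ is
unramified of degree $2$ over $K$. Here $m_0=0$ and $m=1$.

\section{Some perspectives}

\subsubsection*{The converse of Theorem \ref{theo:main}}

Suppose that $V|_{G_m}$ is semi-stable with non-negative weights. Kisin's
theorem \cite{kisin}, applied to $K_m$ and $\pi_m$, gives matrices $A$ and $Y$
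as in \eqref{eq:Y}, where $A$ has entries in $W[[u^{1/p^m}]]$ and $\det A$
divides a power of $E(u)$. Applying $\varphi^m$ to both matrices, we see that
$V$ has height dividing a power of $\varphi^m(E(u))$. The general hypothesis of
Theorem \ref{theo:main} is therefore equivalent to its conclusion.

\subsubsection*{Heights divisible by $u$}

The condition $U(0)\neq0$ enters only through Lemma \ref{lem:dwork};
Propositions \ref{prop:analytic} and \ref{prop:laurent} hold without it. It
cannot simply be dropped from Theorem \ref{theo:main}. For odd $p$, the
$1\times1$ matrix $A=(u)$ comes from a tame character of order $p-1$, which is
ramified on every $G_n$. It would be interesting to adapt \S\ref{subsec:N} to
such heights, allowing a tame extension of $K$.

\end{document}
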